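# Cutoff-dependent finite-size scaling of the contact process in quenched scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cutoff-dependent finite-size scaling of the contact process has been derived for annealed scale-free networks. For quenched networks it has rested on simulations and closure approximations. We prove it for the quenched configuration model with degree exponent $2<\gamma<3$, any forced power-law cutoff, and a large but fixed minimum degree. Up to factors $N^{o(1)}$, we determine the critical window, the defect dynamics, the cutoff-dominated density decay, the quasistationary density, and the lifetime on both sides of the transition. The exponents are those of annealed networks. In particular, the cutoff-independent droplet scaling does not hold in this ensemble.

## I. Introduction

Finite-size scaling (FSS) in a scale-free network involves two large parameters: the number of nodes $N$ and the largest degree $k_{\max}\sim N^{1/\omega}$. Whether the second affects the exponents of the contact process (CP) has been debated since 2006.

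Hong, Ha, and Park [1] used a droplet argument to predict, for $2<\gamma<3$ and $\omega<\gamma$, a critical window of width $N^{-(\gamma-2)/(\gamma-1)}$, independent of the cutoff. Castellano and Pastor-Satorras [2] found cutoff-dependent exponents in annealed networks. Noh and Park [3], and Boguñá, Castellano, and Pastor-Satorras [4], developed the annealed theory by reducing the dynamics to one variable. With $g$ the mean squared degree divided by the squared mean degree, that theory gives a window $\sqrt{g/N}$ and a relaxation time $\sqrt{N/g}$. It also has an intermediate regime in which the density depends on $g$. Reference [3] left the quenched case open, and suggested that linking disorder might remove this regime.

Later simulations by Ferreira *et al.* [5] favored the annealed exponents in quenched networks, and a heterogeneous pair approximation [6] gave the same values. Rigorous work on degree-penalized contact processes [7] concerns survival and extinction at fixed small rates. To our knowledge, neither FSS theory has been proved in a quenched scale-free network. The difficulty is that correlations between neighbors move the transition by an amount of order one, whereas the window shrinks as a power of $N$.

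Here we derive the cutoff-dependent scaling for the full stochastic process in a quenched network, with no closure or quasistatic approximation. Section II states the result and three network properties on which it rests. Section III controls the correlations in the absorbing phase. Sections IV and V treat the critical dynamics and the off-critical scaling. Section VI proves the network properties, and Sec. VII discusses the consequences.

## II. CP in quenched networks

### A. Model and result

Fix $2<\gamma<3$, $\omega>\gamma-1$, and a constant $C_0$. The degrees $k_i\ge k_0$ have an even sum $M$ and satisfy

$$
\begin{gathered}
\#\{i:k_i\ge k\}\le C_0N(k/k_0)^{1-\gamma},\qquad k_{\max}=N^{1/\omega+o(1)},\\
\#\{i:k_i\ge k_{\max}/2\}\ge N^{1-o(1)}k_{\max}^{1-\gamma}.
\end{gathered}\tag{1}
$$

The deterministic sequences of Ref. [3] are of this type. Stubs are paired uniformly at random and then frozen. Loops and multiple links are kept.

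Let $P_{ij}$ be the fraction of the stubs of $i$ that lead to $j$. This matrix is reversible with respect to $\pi_i=k_i/M$. Put $\pi_*=\max_i\pi_i$ and $a=\sum_i\pi_i^2=g/N$. The two time scales are

$$
t_c=a^{-1/2}=N^{\bar z+o(1)},\quad \bar z=\frac12-\frac{3-\gamma}{2\omega},\qquad t_*=\frac{\pi_*}{a}=N^{(\gamma-2)/\omega+o(1)}.\tag{2}
$$

Note that $\pi_*\le1/t_c$.

A particle dies at rate 1, and a particle at $i$ occupies an empty node $j$ at rate $\lambda P_{ij}$. We write $\xi_t^A$ for the occupied set started from $A$. The observables are:

- the quasistationary law $\nu$, its density $\rho_{\rm qs}$, and its decay rate $\kappa(\lambda)$, so that $1/\kappa$ is the lifetime;
- the survival probability $P_s(t)$ and the mean particle number $\chi_t$, starting from one seed drawn from $\pi$;
- the mean density $\rho(t)$, starting from full occupation.

The transition point $\lambda_N$ of a sample is defined by $\kappa(\lambda_N)=1/t_c$. Put $\varepsilon=\lambda-\lambda_N$. The notation $X\approx Y$ means $X/Y=N^{o(1)}$, uniformly in the stated range.

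**Theorem.** *Let $k_0$ be fixed and larger than a constant depending on $\gamma,\omega,C_0$. There is a sequence $L=N^{o(1)}$ such that, with probability tending to one, the network has all the following properties.*

*For $1/2\le\lambda\le\lambda_N$,*
$$1/\kappa\approx\min\{t_c,1/|\varepsilon|\}.\tag{3}$$

*For $|\varepsilon|\le1/t_c$,*
$$P_s(t)\approx1/t,\qquad \chi_t\approx1\qquad(1\le t\le t_c/L),\tag{4}$$
$$\rho(t)\approx1/(gt)\quad(Lt_*\le t\le t_c/L),\qquad \rho_{\rm qs}\approx(gN)^{-1/2}.\tag{5}$$

*For $L/t_c\le\varepsilon\le1/(Lt_*)$,*
$$\log(1/\kappa)\approx\varepsilon^2N/g,\qquad \rho(t)\approx\varepsilon/g\quad\big(1/\varepsilon\le t\le e^{\varepsilon^2N/(gL)}\big).\tag{6}$$

Equations (3) and (6) show that $\lambda_N$ does locate the transition, and that the window has width $N^{-\bar z+o(1)}$.

### B. Duality and basic inequalities

We use the graphical construction by Poisson arrows and death marks [8]. Reversing it gives the dual process. Each process has rates $\lambda R_{ij}$ and node weights $w_i$:

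$$(R,w)=(P,1)\quad\text{(direct)},\qquad (R,w)=(P^{\mathsf T},\pi)\quad\text{(dual)}.$$

A hat denotes the partner process. In both cases $w_i\hat w_i=\pi_i$ and $R_{ij}w_j/w_i=P_{ij}$. Averages $\langle\cdot\rangle$, inner products, and norms refer to $\pi$.

Let $G_t(i,j)=\Pr(j\in\xi^i_t)$ and $m_t(i)=E\,w(\xi_t^i)/w_i$, where $w(A)=\sum_{i\in A}w_i$. Then $\hat G_t=G_t^{\mathsf T}$, $G_{s+t}\le G_sG_t$, and $\langle m_t\rangle=\chi_t$ for both processes. Counting all open paths gives

$$G_t(i,j)\,w_j/w_i\le e^{(\lambda-1)t}Q_t(i,j),\qquad Q_t=e^{\lambda t(P-I)}.\tag{7}$$

Put $p_t(x)=\Pr(x\in\xi^A_t)$. Splitting two paths at their last common point and applying the van den Berg–Kesten inequality [9] gives the tree-graph bound [10]. For $x\ne y$,

$$
\begin{aligned}
\Pr(x,y\in\xi_t^A)\le{}&p_t(x)p_t(y)+\lambda\int_0^t ds\sum_{i,i'}p_{t-s}(i)R_{ii'}\\
&\times[G_s(i,x)G_s(i',y)+G_s(i,y)G_s(i',x)].
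\end{aligned}\tag{8}
$$

The first term is absent for a single seed. Averaging over $A\sim\nu$, multiplying by $e^{\kappa t}$, and letting $t\to\infty$ bounds $\nu(x,y\in A)$ by the integral alone. It then runs over $(0,\infty)$, with $e^{\kappa s}\nu(i\in A)$ in place of $p_{t-s}(i)$.

For $\lambda>\lambda'$, add death marks at rate $\lambda/\lambda'-1$ and rescale time. A chosen open path avoids the new marks with probability $e^{-(\lambda/\lambda'-1)t}$, so

$$\Pr\nolimits^{\lambda}(\xi_t^A\cap B\neq\emptyset)\le e^{(\lambda/\lambda'-1)t}\Pr\nolimits^{\lambda'}(\xi^A_{\lambda t/\lambda'}\cap B\ne\emptyset).\tag{9}$$

Normalize the partner's quasistationary law as $\mu=\hat\nu/\hat\nu[\hat w(B)]$, and define

$$H(A)=\mu(B\cap A\ne\emptyset),\qquad h(i)=H(\{i\})/w_i.$$

The function $H$ is increasing and subadditive, and $\langle h\rangle=1$. By duality both processes have the same $\kappa$, and

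$$EH(\xi_t^A)=e^{-\kappa t}H(A).\tag{10}$$

Write the generator as $\mathcal L=\lambda\mathcal B-\mathcal D$, with birth part $\mathcal B$ and $\mathcal DH(A)=\sum_{i\in A}[H(A)-H(A\setminus i)]=\mu(|A\cap B|=1)$. First-order perturbation theory gives $-\kappa'=\nu[\mathcal BH]/\nu[H]>0$. Equivalently,

$$-\lambda\kappa'=\Pr(Z=1\mid Z\ge1)-\kappa,\tag{11}$$

where $Z=|A\cap B|$ for independent $A\sim\nu$ and $B\sim\hat\nu$.

### C. Network properties

Set $c=10^{-4}$ and $T=(14/c)\log N$. We choose a small $\delta>0$ depending on $\gamma,\omega,C_0$, and then a large $k_0$. Section VI proves that the following hold with probability tending to one.

**(N1)** The spectral gap of $P$ is at least $2c$.

**(N2)** $\sum_{i,j\in A}P_{ij}\le\delta|A|$ whenever $|A|\le\log^2N$. In particular, $P_{ij}\le2\delta$.

**(N3)** There is a deterministic $K=N^{o(1)}$ such that, for both processes and every $\lambda\in[1/2,1+2\delta]$:

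- if $\chi_t\le3$ on $[0,T]$, then $m_t(i)\le K$ for all $i$ and $t\le T$;
- if also $\chi_t\ge1/2$ on $[0,T]$, then $\min_i(Pm_{t_1})(i)\ge1/K$ at some time $t_1\le T$ of order $\log N$.

Let $S=\{j:\pi_j\ge\pi_*/2\}$. By Eq. (1), we may enlarge $K$ so that $K\ge T^2$ and $a\le K|S|\pi_*^2$.

We write $X\lesssim Y$ for $X\le K^CY$ with some constant $C$. We write $X\ll Y$ for $X\le K^{-C}Y$ with $C$ sufficiently large. Constants multiplying $\sqrt\delta$ will not depend on $\delta$ or $k_0$.

A rough location of the transition follows from (N2). Let $\lambda=1+2\delta$, $n_0=\lfloor\log^2N\rfloor$, and $q=1/(1+\delta/2)$. The birth rate is at least $|A|/q$ when $|A|\le n_0$. Hence $F(A)=1-q^{\min(|A|,n_0)}$ satisfies $\mathcal LF\ge-n_0q^{n_0-1}F$, and averaging over $\nu$ gives $\kappa(1+2\delta)\le1/N$.

Equation (11) shows that $(1-\kappa)/\lambda$ is nonincreasing, and Eq. (7) gives $\kappa\ge1-\lambda$. Therefore

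$$0\le\kappa+\lambda-1\le3\delta,\qquad -\kappa'\le1\qquad(1/2\le\lambda\le1+2\delta).\tag{12}$$

In particular, $\lambda_N$ is well defined. So is the reference point $\lambda_0<\lambda_N$ at which $\kappa=\kappa_0:=K^{11}/t_c$.

## III. Absorbing phase

Throughout this section $1/2\le\lambda\le\lambda_0$. We bound a loop diagram and close the estimate by continuity in $\lambda$, as is done for percolation under the triangle condition [10,11].

### A. Upper bounds and the decay rate

For either process and any initial measure, $f_t(j)=e^{\kappa t}p_t(j)/\hat w_j$ obeys $\partial_tf\le(\kappa-1)f+\lambda Pf$. By (N1) and Eq. (12),

$$\tfrac12\partial_t\|f\|^2\le3\delta\|f\|^2-c\,(\|f\|^2-\langle f\rangle^2).\tag{13}$$

Call $f$ *flat* if $\|f\|\le1.1\langle f\rangle$. While $f$ is not flat, its norm decays at rate at least $c/7$. Thus

$$\|f_t\|\le\max\Big\{e^{-ct/7}\|f_0\|,\ 1.1\sup_{s\le t}\langle f_s\rangle\Big\}.\tag{14}$$

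A quasistationary initial law makes $f$ constant in time. Equation (13) then gives $\|h-1\|\le C\sqrt\delta$ for both processes.

Let $\Lambda=\sup_te^{\kappa t}\chi_t\ge1$. It is finite and continuous in $\lambda$, since the leading eigenvalue of the finite chain is simple. Suppose for now that $\Lambda\le3$.

Let $K_2$ be the maximum of $e^{\kappa t}m_t(i)$ over $t\le T$, all nodes, and both processes. Equations (7), (12) and property (N3) give

$$K_2\le\min\{e^{3\delta T},e^{\kappa T}K\}.$$

The function $f_t^i(x)=e^{\kappa t}G_t(i,x)/(w_i\hat w_x)$ has $\|f^i_0\|\le N$ and $\langle f_t^i\rangle=e^{\kappa t}m_t(i)$. Hence $\|f_T^i\|\le1.1K_2$ by Eq. (14), and

$$e^{2\kappa T}G_{2T}(i,j)\le w_i\hat w_j\langle f_T^i,\hat f_T^j\rangle\le2K_2^2w_i\hat w_j.$$

Using $G_t\le G_{2T}G_{t-4T}G_{2T}$, we obtain, with $K_1=12K_2^4$,

$$
e^{\kappa t}G_t(i,j)\le K_1w_i\hat w_j\ \ (t\ge4T),\qquad e^{\kappa t}m_t\le K_1\ \ (t\ge0),\qquad h\le K_1.\tag{15}
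$$

The last bound follows from the first, Eq. (10), and subadditivity.

Now take the direct process. Let $Z=|\xi_t\cap B|$, where the seed has law $\pi$ and $B$ is independently distributed by $\mu$. We use $E$ also for integration against such finite measures. Applying Eq. (8) to both sets gives

$$
e^{\kappa t}EZ=\langle f_t,h\rangle,\qquad
e^{\kappa t}EZ(Z-1)\le\int_0^t ds\int_0^\infty ds'\,e^{\kappa r}\langle f_{t-s},Dh\rangle.\tag{16}
$$

Here $r=s+s'$, and with $U=G_sG_{s'}$ and the entrywise product $\circ$,

$$D=2\lambda^2\,[\,U\circ(PUP)+(PU)\circ(UP)\,].$$

*Short loops, $r\le8T$.* By Eq. (7), each term of $e^{\kappa r}D$ is at most $Ce^{(6\delta-\kappa)r}F\circ F'$. Both factors have the form $P^nQ_r$, with $n\ge1$ for $F'$. Properties (N1) and (N2) give

$$F'(i,j)\le\min\{2\delta,\ \pi_*+e^{-cr}\sqrt{k_j/k_0}\}.$$

The columns with $k_j\le k_0e^{cr}$ therefore contribute at most $\pi_*+e^{-cr/2}$ to the operator norm of $F\circ F'$. The other columns form a set $J$ with $\pi(J)\le Ce^{-c(\gamma-2)r}$, and they contribute at most $\|F1_J\|\le\pi(J)^{1/2}+e^{-cr}$. Combining this with $\|F\circ F'\|\le2\delta$,

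$$\|F\circ F'\|\le\pi_*+C\sqrt\delta\,e^{-c(\gamma-2)r/4}.$$

For small $\delta$, the short loops contribute at most $(C\sqrt\delta+o(1))\sup_s\|f_s\|$. At $\lambda=1/2$ we have $\kappa\ge1/2$, so this estimate covers all $r$, with no assumption on $\Lambda$.

*Long loops, $r>8T$.* One of $s,s'$ exceeds $4T$. By Eq. (15), each of $U,PU,UP,PUP$ has entries at most $K_1^2e^{-\kappa r}\pi_j$. The contribution is at most $CK_2^{20}a\kappa^{-2}\sup_s\|f_s\|$.

The prefactor tends to zero. For $\kappa\ge1/T$ it is at most $Ce^{60\delta T}T^2a$. For $\kappa_0\le\kappa\le1/T$ it is at most $CK^{-2}$.

We now use $Z-Z(Z-1)\le1_{Z=1}\le1_{Z\ge1}\le Z$. Equation (10) gives $e^{\kappa t}E1_{Z\ge1}=1$, and Eq. (14) gives $\|f_s\|\le1.1\Lambda$. Replacing $h$ by 1 in Eq. (16), we find

$$|e^{\kappa t}\chi_t-1|\le(C\sqrt\delta+o(1))\Lambda.$$

Thus $\Lambda\le3$ implies $\Lambda\le2$, and $\Lambda\le2$ holds at $\lambda=1/2$. By continuity, Eq. (15) holds on all of $[1/2,\lambda_0]$, together with

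$$\tfrac34e^{-\kappa t}\le\chi_t\le2e^{-\kappa t}.\tag{17}$$

The same loop estimate applies when the direct set is quasistationary, with $f=\hat h$. It gives $\Pr(Z=1\mid Z\ge1)\ge1-C\sqrt\delta-o(1)$. Equations (11) and (12) then yield

$$\tfrac12\le-\kappa'(\lambda)\le1\qquad(1/2\le\lambda\le\lambda_0).\tag{18}$$

### B. Lower bounds

We now restrict to $\kappa_0\le\kappa\le T^{-2}$. Then $K_1\lesssim1$, and both parts of (N3) apply. Put $T_1=16T$.

For either process, let $Z=|\xi_t^A\cap B|$ with $t\le CT$. Let $B$ be distributed by $\mu$, or by $\sum_xw_x\,{\rm Law}(\hat\xi^x_{t'})$ with $t'\le CT$. In both cases the density of $B$ at node $j$, a time $s'$ earlier, is $\lesssim e^{\kappa s'}w_j$.

In each loop, bound one factor of $D$ by its largest entry, which is $\lesssim e^{-\kappa r}(1_{r\le8T}+\pi_*)$. Sum the other factor using Eq. (15). Since $\pi_*\le\kappa$,

$$EZ^2\lesssim w(A)+E\Big(\sum_{x\in B}p_t(x)\Big)^2.\tag{19}$$

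The last term is absent for a single seed. The Cauchy–Schwarz inequality $E1_{Z\ge1}\ge(EZ)^2/EZ^2$ therefore gives

$$m_{t+t'}\gtrsim(\bar G_tm_{t'})^2,\qquad h\gtrsim(\bar G_th)^2,\tag{20}$$

where $\bar G_t(i,j)=G_t(i,j)w_j/w_i$.

Requiring one arrow, and no death at either end, shows that $\bar G_1\ge P/30$. Thus (N3) and Eq. (20) give $m_{1+t_1}\gtrsim1$. A bounded number of further applications reaches a time beyond $T_1$. Since $m_{t+t'}\lesssim m_t$, we have $m_t\gtrsim1$ for all $t\le T_1$.

Consequently $\log\|f^i_t\|$ falls by at most $2\log N$ over $[0,T_1]$. Its slope is at most $3\delta$, and at most $-c/7$ when $f_t^i$ is not flat. The nonflat times therefore have measure at most $2T$.

For any $i,j$ we can thus choose $t$ so that both $f_t^i$ and $\hat f^j_{T_1-t}$ are flat. Their inner product is at least $0.79$ times the product of their means. For the direct process, $Z=|\xi_t^i\cap\hat\xi^j_{T_1-t}|$ then has $EZ\gtrsim\pi_j$.

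Also $EZ^2\lesssim\pi_j$. Indeed, after one loop factor is bounded by its largest entry, four $G$'s of total duration $16T$ remain, and one of them lasts at least $4T$. Since $G_{T_1}(i,j)=\Pr(Z\ge1)$, Cauchy–Schwarz and Eq. (20) give, for both processes and all nodes,

$$G_{T_1}(i,j)\gtrsim w_i\hat w_j,\qquad h(i)\gtrsim1.\tag{21}$$

From now through Sec. V, unhatted symbols refer to the direct process. Summing Eq. (8) with the help of Eq. (15) gives the moment bounds

$$E|\xi_t^A|^2\lesssim|A|^2+|A|t,\qquad \sum_jE\,\pi(\hat\xi^j_t)^2\lesssim a(1+t),\tag{22}$$

$$\mu[\pi(B)^2]\lesssim a/\kappa,\qquad \hat\mu[\,|A|1_{j\in A}]\lesssim\pi_j/\kappa.\tag{23}$$

The factor $a$ arises because a dual branching at node $x$ produces two branches, each of mean weight $\lesssim\pi_x$.

## IV. Critical dynamics

In this section $\lambda=\lambda_0$. The results are carried to $\lambda_N$ at the end of Sec. V.

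### A. Defect dynamics

Equations (17) and (22) give $P_s(t)\ge\chi_t^2/E|\xi_t|^2\gtrsim1/t$ for $1\le t\le1/\kappa_0$.

For the upper bound we use the relative entropy method of Dewan and Muirhead and of Hutchcroft [12]. Let $t\ge32\log N$, and compare $\lambda_0$ with $\lambda'=\lambda_0-d$, where $d=8t^{-1}\log N$. By Eqs. (17) and (18), survival from node $i$ at rate $\lambda'$ has probability at most $\chi_t/\pi_i\le N^{-2}$.

The relative entropy of the path law at $\lambda_0$ with respect to that at $\lambda'$ is at most

$$Cd^2\int_0^tm_s(i)\,ds\lesssim1/t.$$

Relative entropy dominates $(\sqrt p-\sqrt{p'})^2$ for the probabilities $p,p'$ of any one event. Hence

$$\max_i\Pr(\xi_t^i\ne\emptyset)\lesssim1/t\qquad(1\le t\le N).\tag{24}$$

For $t<32\log N$ this bound is trivial.

### B. Static dynamics

By duality, $N\rho(t)=\sum_j\Pr(\hat\xi_t^j\ne\emptyset)$. Since $\sum_jE\pi(\hat\xi_t^j)=\chi_t$, Eqs. (17) and (22) give

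$$N\rho(t)\gtrsim1/(at)\qquad(1\le t\le1/\kappa_0).\tag{25}$$

For the converse we show that visits to the hubs in $S$ create enough noise to extinguish the dual process.

First, if $\pi(B)\le2\kappa_0$, then

$$\pi(B)\lesssim\hat H(B)\lesssim\pi(B),\qquad \pi(B)\lesssim\Pr(j\in\hat\xi_{T_1}^B)\lesssim\pi(B).\tag{26}$$

Both quantities measure the event that a direct set $A$ meets $B$, with $A\sim\hat\mu$ or $A=\xi^j_{T_1}$. By Eqs. (15) and (21), $E|A\cap B|$ equals $\pi(B)$ up to powers of $K$. In Eq. (8), use

$$\sum_{y\in B}(PG_s)(x,y)\lesssim e^{-\kappa_0s}[1_{s\le4T}+\pi(B)]$$

for one branch. This gives $E|A\cap B|^2\lesssim\pi(B)$, and Eq. (26) follows.

Fix $y$ with $\pi_*\le y\ll\kappa_0$, and suppose $\hat H(B)\le y$. Then $\pi(B)\lesssim\hat H(B)$. Indeed, a set with $\pi(B)>\kappa_0$ has a subset of weight in $[\kappa_0,2\kappa_0]$, which Eq. (26) excludes.

Define

$$X=\hat\xi^B_{T_1},\qquad F(X)=1-e^{-\hat H(X)/y},\qquad W=|X\cap S|.$$

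For $j\in S$, the overlap $O_j=\hat H(X)+\hat H(\{j\})-\hat H(X\cup j)$ equals $\hat\mu(j\in A,\ A\cap X\ne\emptyset)$. By Eqs. (23) and (26),

$$EO_j\lesssim\pi(B)\pi_j/\kappa_0\ll\pi_j.$$

Also $E\hat H(X)\le y$ and $\hat H(\{j\})\gtrsim\pi_j$. With probability at least $1/2$, therefore, both $O_j\le\hat H(\{j\})/2$ and $\hat H(X)\le4y$. Thus

$$E[F(X\cup j)-F(X)]\gtrsim\pi_*/y.$$

The Harris inequality [8] gives $E[F(X)\mid j\in X]\ge EF(X\cup j)$. Summing over $j\in S$,

$${\rm Cov}(F,W)\gtrsim\pi(B)|S|\pi_*/y.$$

On the other hand, $\sum_{j\in S}\hat G_s(x,j)\lesssim\pi_x/\pi_*\le1$, and the same holds for $\hat R\hat G_s$. Equation (8) then gives ${\rm Var}\,W\lesssim\pi(B)|S|$. By Cauchy–Schwarz,

$${\rm Var}\,F\gtrsim\pi(B)|S|\pi_*^2/y^2\gtrsim\hat H(B)\,a/y^2.$$

Put $\Phi=1-e^{-2\hat H/y}$. Jensen's inequality and Eq. (10) now yield

$$E\Phi(X)=1-(1-EF)^2-{\rm Var}\,F\le(1-K^{-C}a/y)\,\Phi(B).\tag{27}$$

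Observe the dual process at multiples of $T_1$. On nonempty sets $\Phi\ge N^{-2}$. By Eq. (27), the probability that $0<\hat H\le y$ at all observations up to a time $t\gg y/a$ is at most $N^{-2}$.

Since $\hat H$ is a supermartingale, it exceeds $y$ from seed $j$ with probability at most $\hat H(\{j\})/y$. These bounds sum to $1/y$, so $N\rho(t)\le1/y+1/N$. Choosing $y=K^{-C}at$ with $C$ large gives

$$N\rho(t)\lesssim1/(at)\qquad(t_*\ll t\le t_c).\tag{28}$$

## V. Off-critical scaling

Let $\Delta=\lambda-\lambda_0$ satisfy $1/t_c\ll\Delta\ll1/t_*$. Choose $\lambda_1<\lambda_0$ with $\kappa(\lambda_1)=\Delta/K$, and write $\lambda=\lambda_1e^{2r}$. By Eq. (18), $\Delta/4\le r\le\Delta$. In this section $H$ and $\mu$ are those of $\lambda_1$.

We first show that $H$ grows at rate $\lambda$. Let $p_u(A,B)$ be the probability of a path from $A$ to $B$ of duration $T_1$, with arrow rates $\lambda_1e^uP_{ij}$ and death rate $e^{-u}$.

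Russo's formula identifies $dp_u/du$ with the expected intensity of those Poisson points whose insertion changes the event. The Poisson Poincaré inequality bounds the variance of the event's indicator by the same quantity [13]. Thus $dp_u/du\ge p_u(1-p_u)$, which integrates to

$$p_r\ge e^rp_0-e^r(e^r-1)p_0^2.$$

After rescaling time, $p_r$ refers to the CP at rate $\lambda$ over the time $T'=T_1e^{-r}$. Moreover $p_0\lesssim|A|\pi(B)$. Integrating against $\mu$ and using Eqs. (10) and (23),

$$E^\lambda H(\xi^A_{T'})\ge(1+r/2)H(A)-K^Ca|A|^2.\tag{29}$$

We also need to control the particle number by $H$. Take $Z=|\xi^A_{T_1}\cap B|$ at rate $\lambda_1$, with $B\sim\mu$. Equation (21) gives $EZ\gtrsim E|\xi_{T_1}^A|$. For $|A|\le\Delta/a$, Eqs. (19) and (23) give $EZ^2\lesssim|A|$. Hence

$$E^{\lambda_1}|\xi^A_{T_1}|\lesssim\sqrt{H(A)\,|A|}.\tag{30}$$

Choose a large constant $C_1$, then a much larger $C_2$, and set $x=K^{-C_2}\Delta/a$. Call $A$ *good* if

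$$x\le H(A)\le2x,\qquad |A|\le K^{C_1}x.$$

Good sets exist. For a set of $\lceil2x\rceil$ independent $\pi$-distributed nodes, inclusion–exclusion and Eq. (23) give $EH\ge2x-K^Cx^2a/\Delta\ge x$. Removing a node changes $H$ by $\lesssim1$, so we can trim a realization until $x\le H\le2x$.

Run the CP at rate $\lambda$ from a good set for the time $t_2=nT'$, where $n=\lfloor1/(rT')\rfloor$. By Eq. (9), $m_s\lesssim1$ for $s\le t_2$. Since $x\gg t_2$, Eq. (8) gives $E|\xi_s|^2\lesssim K^{2C_1}x^2$.

Each application of Eq. (29) therefore raises $EH$ by at least $rx/4$. Equations (9), (15), and (30) give $E|\xi_{t_2}|\lesssim K^{C_1/2}x$, with an implicit constant independent of $C_1$. Consequently,

$$EH(\xi_{t_2})\ge x+x/K,\qquad E|\xi_{t_2}|\le\tfrac12K^{C_1}x.\tag{31}$$

To control fluctuations we use Freedman's inequality [14]. A martingale with jumps at most $J$ and predictable quadratic variation at most $V$ moves by $z$ with probability at most $2e^{-z^2/(2V+2Jz)}$.

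By additivity of the CP, the Doob martingales of $H(\xi_t)$ and $|\xi_t|$ have jumps $\lesssim1$ for $t\le t_2+1$. They jump at rate at most $3|\xi_s|$. Stop them when $|\xi_s|$ first exceeds $K^{C_3}x$, with $C_3$ large. Then $V\lesssim xt_2$.

If stopping occurs in $(l-1,l]$, the martingale of $|\xi_l|$ has reached $e^{-1}K^{C_3}x$, more than twice its initial value. A union bound over the integers $l\le t_2+1$ controls this event. Freedman's inequality with $z=x/K$ controls the deviations from Eq. (31). Thus $\xi_{t_2}$ contains a good set, except with probability

$$q\le\exp(-K^{-C}\Delta^2/a).$$

We iterate this step, using monotonicity. Since $\rho(t)$ is nonincreasing,

$$\log(1/\kappa)\gtrsim\Delta^2/a,\qquad N\rho(t)\gtrsim\Delta/a\quad\text{for }t\le\exp(K^{-C}\Delta^2/a).\tag{32}$$

For the reverse bounds, Eqs. (9) and (28) give $N\rho(t)\lesssim\Delta/a$ for $t\ge1/\Delta$. With probability at least $1/2$, at most $K^C\Delta/a$ particles remain at time $1/\Delta$.

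By Eqs. (9) and (24), the descendants of each particle vanish within a further time $1/\Delta$ with probability at least $1-K^C\Delta$. These events are positively correlated, so all occur with probability at least $\exp(-K^C\Delta^2/a)$. Hence $\log(1/\kappa)\lesssim\Delta^2/a$.

We can now complete the proof of the theorem. Equation (32) gives $\kappa<1/t_c$ at $\Delta=K^C/t_c$ for large $C$. Together with $-\kappa'\le1$, this shows that

$$1/t_c\le\lambda_N-\lambda_0\lesssim1/t_c.\tag{33}$$

Take $L$ to be a sufficiently high power of $K$. Equation (3) follows from Eqs. (18) and (33). In the range of Eq. (6) we have $\varepsilon\le\Delta\le2\varepsilon$, so the bounds just obtained prove it.

For $|\varepsilon|\le1/t_c$ and $t\le t_c/L$, the lower bounds of Sec. IV and Eq. (17) transfer from $\lambda_0$ by monotonicity. The upper bounds transfer by Eq. (9). This proves Eq. (4) and the first part of Eq. (5).

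Finally, let $\bar n=N\rho_{\rm qs}$. Quasistationarity implies

$$e^{-\kappa t}\le\bar n\max_i\Pr(\xi_t^i\ne\emptyset),\qquad \bar ne^{-\kappa t}\le N\rho(t).$$

At $t=K^{-C}t_c$ these give $\bar n\approx t_c$, which is the second part of Eq. (5).

## VI. Linking disorder

It remains to prove (N1)–(N3). Set $\beta=(1-1/\omega)/4$, so that $\pi_*=N^{-4\beta+o(1)}$.

### A. Expansion

Property (N1) follows from a standard counting argument (cf. Ref. [15]). There are at most $(eM/v)^{v/k_0}$ node sets with total degree $v\le M/2$. A given set of $u$ stubs is paired within itself with probability at most $(u/M)^{u/2}$.

The probability that some set of total degree $v$ has at most $v/50$ outgoing links is therefore at most

$$(eM/v)^{v/k_0}(50e)^{v/50}(v/M)^{0.49v}\le(v/M)^{v/4}.$$

The sum over $v$ tends to zero. The conductance is thus at least $1/50$, and Cheeger's inequality gives a gap of at least $(1/50)^2/2=2c$.

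For (N2), pair the stubs of $A$ in increasing order of degree. Each lands in $A$ with conditional probability at most $p=N^{-\beta}$. If its owner has degree $k$, it then adds at most $2/k$ to $\Sigma=\sum_{i,j\in A}P_{ij}$. By convexity, $p(p^{-k_0/k}-1)\le k_0/k$, so $Ep^{-k_0\Sigma/2}\le e^{k_0|A|}$. Hence

$$\Pr(\Sigma>\delta|A|)\le\big(e^{k_0}N^{-\beta\delta k_0/2}\big)^{|A|}.$$

A union bound proves (N2) when $\beta\delta k_0>2$.

### B. Fluctuations on the random tree

For (N3), fix either process, and let $s=\vartheta\log N\le T$ with a small constant $\vartheta$ chosen below. Decomposing a path at its last visit to a node $o$ gives

$$m_t(o)\le G_t(o,o)+\lambda\int_0^tG_r(o,o)\sum_{v\ne o}P_{ov}\,m^{\setminus o}_{t-r}(v)\,dr,\tag{34}$$

where paths counted in $m^{\setminus o}$ avoid $o$.

Consider the tree whose degrees are independent copies of $k_j$, with $j\sim\pi$. Dual weights are proportional to degrees. Let $\bar\chi_t$ be the average of $m_t$ at the root. Let $Y_t$ be the value of $m_t$ at the root when one of its links is blocked, so that $EY_t\le\bar\chi_t$.

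On each edge use $2|f_{\rm parent}f_{\rm child}|\le k_0^{-1/2}f_{\rm parent}^2+k_0^{1/2}f_{\rm child}^2$. This gives $\|P\|\le2/\sqrt{k_0}$ on the tree, and hence $G_r(o,o)\le e^{-r/2}$.

Let $\lambda_+$ be the largest $\lambda\in[1/2,1+2\delta]$ with $\sup_{t\le s}\bar\chi_t\le4$. At this rate put $y_p=\sup_{t\le s}(EY_t^p)^{1/p}$, which is finite by Eq. (7).

The subtrees in Eq. (34) are independent. Expand the $p$th power of their average and separate the terms in which all indices coincide. This gives

$$y_p\le1+4\big(k_0^{-1/2}y_p+y_{p-1}\big)\qquad(p\ge2).$$

Since $y_1\le4$, every $y_p$ is bounded in $N$ once $k_0\ge64$. Also $Y_{t+r}\ge e^{-r}Y_t$, so a time grid of unit spacing controls the supremum. For every fixed $\eta>0$,

$$\Pr\Big(\sup_{t\le s}Y_t>N^\eta\Big)\le1/N\qquad\text{at }\lambda_+.\tag{35}$$

Next suppose that $\bar\chi_{s/2}=1/4$ at some $\lambda_-\in[1/2,\lambda_+]$. Averaging Eq. (34) gives

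$$\tfrac14\le e^{-s/4}+2\int_0^{s/2}e^{-r/2}EY_{s/2-r}\,dr.$$

Hence $EY_t\ge1/20$ for some $t\in[s/4,s/2]$. Because $y_2$ is bounded, $\Pr(Y_t\ge1/40)$ is bounded away from zero.

Give a node $v$ the weight $q_v=\prod k^{-1}$, the product running over its strict ancestors. At depth $l$ we have $q_v\le k_0^{-l}$ and $\sum q_v\ge2^{-l}$. Entering a subtree by one arrow in unit time, and repeating this $l$ times, gives

$$Y_{t+l}\ge30^{-l}\sum_{v\text{ at depth }l}q_vY_t(v).$$

Given the weights, the $Y_t(v)$ are independent copies of $Y_t$. By Hoeffding's inequality, the sum is at least a constant times $2^{-l}$, except with probability $\exp[-C^{-1}(k_0/2)^l]$. Taking $l=\lceil\sqrt{\log N}\rceil$ and $t_1=t+l$,

$$\Pr(Y_{t_1}<2N^{-\eta})\le1/N\qquad\text{at }\lambda_-.\tag{36}$$

### C. From the tree to every node

Explore the network through a stub of a node $o$, giving weight 1 to the node reached. Reveal only nodes of weight $q_v\ge N^{-\beta}$, and stop if a link returns to $o$ or to any revealed node. This reveals at most $CN^\beta\log N$ nodes.

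Conditionally on a bounded number of earlier explorations, the exploration can be coupled to the tree. The coupling fails with probability at most $CN^{2\beta}\pi_*\log^2N\le N^{-\beta}$.

Let $m^{\rm in}_t$ be the value of $m_t$ for the process confined to the revealed tree. Let $\ell$ be the probability that the rate-$\lambda$ random walk leaves it through an unexplored stub by time $s$, before crossing back to $o$. By path counting, both $Y_t$ and $m_t^{\setminus o}$ lie between $m_t^{\rm in}$ and $m_t^{\rm in}+e^{2\delta s}\ell$ for $t\le s$.

The walk reaches a given node $v$ at depth $n$ with probability at most $q_v(\lambda s)^n/n!$. Put $z=(\gamma-2)/2$, so that $\langle k^z\rangle$ is bounded in $N$. Using $1_{q_v<N^{-\beta}}\le N^{-\beta z}q_v^{-z}$,

$$E\ell\le N^{-\beta z}\exp\big(2s\langle k^z\rangle\big).$$

Set $\beta'=\beta z/4$. Choose $\vartheta$ so that $e^{4\delta s}(E\ell+N^{-\beta})\le N^{-2\beta'}$. The constant $\vartheta$ depends on $k_0$, but $\beta'$ does not.

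Apply the same coupling to one and to two independent roots drawn from $\pi$. Since $m_t\le e^{2\delta s}$, the network average of $\chi_t$ is $\bar\chi_t+o(1)$, and its variance is $o(1)$. This holds for any deterministic $\lambda\in[1/2,1+2\delta]$ and $t\le s$.

By monotonicity in $\lambda$, with probability tending to one, the first hypothesis of (N3) forces $\lambda\le\lambda_+$. Both hypotheses together force $\lambda_-$ to exist and $\lambda\ge\lambda_-$. It is therefore enough to work at these two deterministic rates.

Fix $0<\eta<\beta'$. Call a stub *regular* if its exploration encounters no return and

$$e^{2\delta s}\ell\le N^{-\beta'},\qquad \sup_{t\le s}m_t^{\rm in}\le N^\eta\ \text{ at }\lambda_+,\qquad m^{\rm in}_{t_1}\ge N^{-\eta}\ \text{ at }\lambda_-.$$

The last condition is omitted if $\lambda_-$ does not exist. By Eqs. (35) and (36), an unpaired stub is irregular with conditional probability at most $CN^{-\beta'}$.

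Explore $n=2\lceil3/\beta'\rceil$ given stubs of $o$ in turn. Each exploration pairs at most two stubs of $o$, so at least $n/2$ of them are unpaired when their turn comes. All $n$ are irregular with probability at most $CN^{-3}$.

Take $k_0\ge20n/c$. If more than a fraction $c/10$ of the stubs of $o$ are irregular, a random set of $n$ stubs is entirely irregular with probability at least $(c/20)^n$. A union bound therefore shows that, with probability tending to one, every node has an irregular fraction of at most $c/10$.

At $\lambda_-$ this gives $Pm_{t_1}\ge N^{-\eta}/2$ at every node.

At $\lambda_+$, let $m^*$ be the maximum of $m_t(i)$ over all nodes and $t\le s$. Property (N1) and Eq. (7) give $\lambda\int_0^sG_r(o,o)\,dr\le5/c$. Equation (34) then yields

$$m^*\le1+\frac5c\Big(2N^\eta+\frac c{10}m^*\Big),$$

so $m^*\le CN^\eta$. Submultiplicativity extends the bound to $t\le T$ at the cost of the fixed power $\lceil T/s\rceil$.

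No condition on $k_0$ involved $\eta$. Letting $\eta$ tend to zero sufficiently slowly gives $K=N^{o(1)}$. This proves (N3) and completes the proof of the theorem.

## VII. Discussion and summary

In the notation of Ref. [3], where the critical density scales as $N^{-\alpha}$, the quenched network has

$$\bar z=\frac1{\bar\nu}=\frac12-\frac{3-\gamma}{2\omega},\qquad \alpha=\frac12+\frac{3-\gamma}{2\omega}.$$

The intermediate laws $\rho\approx1/(gt)$ and $\rho\approx\varepsilon/g$ also survive the linking disorder. These values were predicted for annealed networks in Refs. [2–4], and the critical exponents were supported for quenched networks in Refs. [5,6]. What is new here is their proof for individual quenched samples of bounded mean degree, together with the lifetime on both sides of the window.

The argument also covers the annealed kernel $P_{ij}=\pi_j$. There (N1) and (N2) are immediate, and (N3) follows from Eq. (34) and $Pm_t=\chi_t$.

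The droplet scale $\varepsilon=N^{-(\gamma-2)/(\gamma-1)}$ of Ref. [1] lies strictly inside the range of Eq. (6). At that distance from the transition the lifetime is already a stretched exponential in $N$, so this scale is not the width of the critical window. For example, $\gamma=5/2$ and $\omega=2$ give $\bar\nu=8/3$ and $\alpha=5/8$, in place of the droplet values $3$ and $2/3$. The lifetime at the droplet scale is then $\exp(N^{1/12+o(1)})$.

The theorem determines exponents, but not amplitudes or scaling functions. It is centered at the sample's own transition point, whose distance from an infinite-size threshold we have not estimated. The required minimum degree is far larger than those used in simulations, and the network is not conditioned to be simple. We have not treated the cutoff-independent regimes $t<t_*$ and $\varepsilon>1/t_*$, or the natural cutoff, where the two FSS theories agree.

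## References

[1] H. Hong, M. Ha, and H. Park, Phys. Rev. Lett. **98**, 258701 (2007).

[2] C. Castellano and R. Pastor-Satorras, Phys. Rev. Lett. **100**, 148701 (2008).

[3] J. D. Noh and H. Park, Phys. Rev. E **79**, 056115 (2009); arXiv:0811.4199.

[4] M. Boguñá, C. Castellano, and R. Pastor-Satorras, Phys. Rev. E **79**, 036110 (2009).

[5] S. C. Ferreira, R. S. Ferreira, C. Castellano, and R. Pastor-Satorras, Phys. Rev. E **84**, 066102 (2011); arXiv:1107.0157.

[6] A. S. Mata, R. S. Ferreira, and S. C. Ferreira, New J. Phys. **16**, 053006 (2014); arXiv:1402.2832.

[7] Z. Bartha, J. Komjáthy, and D. Valesin, Forum Math. Sigma **14**, e6 (2026); arXiv:2310.07040.

[8] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes* (Springer, 1999).

[9] C. Bezuidenhout and G. Grimmett, Ann. Probab. **19**, 984 (1991).

[10] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

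[11] C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade, and J. Spencer, Random Struct. Algorithms **27**, 137 (2005); Ann. Probab. **33**, 1886 (2005).

[12] V. Dewan and S. Muirhead, arXiv:2102.12123; T. Hutchcroft, arXiv:2106.06400.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 18 and 19.

[14] D. A. Freedman, Ann. Probab. **3**, 100 (1975); for continuous time, S. van de Geer, Ann. Statist. **23**, 1779 (1995).

[15] C. Gkantsidis, M. Mihail, and A. Saberi, in *Proceedings of ACM SIGMETRICS* (2003), p. 148.
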